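\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\tens}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\id}{\textup{id}}
\newcommand{\sy}[1]{\langle #1\rangle}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{subsection}

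\begin{document}

\title[Formulas that detect the characteristic]
{Quaternionic sums-of-squares formulas detect the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that the quaternionic form of Hurwitz's composition
problem has a different answer in every characteristic, even over
algebraically closed fields.  For example, a formula of type $[28,3,13]$
exists in characteristic $3$ and in no other characteristic different
from $2$.  The formulas come from modules over the Weyl algebra, and the
obstructions are not topological.  We also construct, for each odd prime
$p$, an ordinary sums-of-squares formula over $\F_p$ that does not lift
to $\Z/p^2$, as well as a formula of type $[25,25,53]$ in
characteristic $3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

All fields in this paper have characteristic different from $2$.  Given
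such a field $F$, let $\HH$ be the algebra of Hamilton quaternions with
coefficients in $F$, and write $|y|^2$ for the sum of the squares of the
four coordinates of a quaternion $y$.  A \dfn{quaternionic formula} of
type $[r,s,n]$ is a polynomial identity
\[
(x_1^2+\cdots+x_r^2)\bigl(|y_1|^2+\cdots+|y_s|^2\bigr)
   =|z_1|^2+\cdots+|z_n|^2
\]
in scalar variables $x_i$ and quaternion variables $y_j$, where
$z_k=\sum_{i,j}x_i\,c_{ijk}\,y_j$ for some $c_{ijk}$ in $\HH$.  Euler's
four-square identity has type $[4,1,1]$.  If $\HH$ is replaced by $F$ one
gets the usual sums-of-squares formulas, which we will call
\dfn{ordinary}.  Thus a quaternionic formula is an ordinary formula of
type $[r,4s,4n]$ that commutes with right multiplication by quaternions.

\medskip

The problem of finding all possible types goes back to Hurwitz
\cite{Hu}; see \cite{Sh} for its history and \cite{ALP} for the
quaternionic analogue of the Hurwitz--Radon numbers.  A central question
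has been whether anything new can happen in characteristic $p$.  The
evidence has pointed to a negative answer.  Dugger and Isaksen
\cite{DI1,DI2,DI3} carried the obstructions coming from singular
cohomology, $K$-theory and $BP2$ over to characteristic $p$, and Xie
\cite{X} did the same for $KO$-theory.  Lynn \cite{Ly} showed that, for
a fixed type, algebraically closed fields of large characteristic behave
like $\C$.  The recent asymptotic constructions \cite{Hr,G} work in every
characteristic.  Shapiro conjectured that the possible ordinary types do
not depend on the field at all \cite[Conj.~14.22]{Sh}.  This was disproved
by Zhang and Zhu \cite{ZZ}, who found a formula of type $[12,12,18]$,
a type that is impossible over $\R$.  But their formula only needs a square
root of $-1$, so it exists over every algebraically closed field.

We show that for quaternionic formulas the characteristic does matter,
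and that no extension of scalars removes its effect.

\begin{thm}
\label{thm:three}
A quaternionic formula of type $[28,3,13]$ exists over $F$ if and only if
$\chara(F)=3$.
\end{thm}

Every odd prime has exceptional types of its own.

\begin{thm}
\label{thm:p}
Let $p$ be an odd prime and let $s$ be odd.  A quaternionic formula of type
\[
\bigl[\,p^s+1,\ s,\ \tfrac12(p^s-1)\,\bigr]
\]
exists over every field of characteristic $p$.  If $s$ is sufficiently
large in terms of $p$, then no such formula exists over any field of
characteristic zero or of characteristic greater than $p$.
\end{thm}

\begin{cor}
\label{cor:char}
If two fields admit the same types of quaternionic formulas, then they
have the same characteristic.
\end{cor}

The non-existence statements come from the following necessary conditions.

\begin{thm}
\label{thm:ineq}
Suppose that a quaternionic formula of type $[r,s,n]$ exists over $F$,
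where $r>2n$.
\begin{enumerate}[(a)]
\item One has $r+2n\geq 3^s(r-2n)$.  If equality holds and $s\geq 3$,
then $\chara(F)=3$.
\item If $k\geq 2$ is an integer such that $(k-1)!\neq 0$ in $F$, then
\[
r+2n\geq \frac{k^s}{C_k}\,(r-2n),
\]
where $C_k$ is a positive constant depending only on $k$.
\end{enumerate}
\end{thm}

Note that Euler's identity gives equality in part (a), with $s=1$.  It is
the first member of an infinite series of extremal formulas in
characteristic $3$, and the formula of Theorem~\ref{thm:three} is the
member with $s=3$.

These conditions cannot be seen by the usual topological method.  A real
formula of type $[28,3,13]$ would give an odd map from $S^{27}$ to the
Stiefel manifold of $3$-frames in $\HH^{13}$.  This manifold is
$42$-connected, so such maps do exist.

The argument has four steps:
\begin{enumerate}[(1)]
\item A quaternionic formula gives linear maps back and forth between
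vector spaces $V$ and $U$, of dimensions $r$ and $2n$.  These maps satisfy
the relations of the Weyl algebra on $V$, but not necessarily on $U$.  We
call such a structure a Weyl pair.
\item In characteristic $p$ the Weyl algebra acts on a truncated
polynomial ring, whose even part is larger than its odd part.  This
produces the formulas.
\item Passing to kernels turns a Weyl pair into one with a smaller value
of $s$, without decreasing $\dim V-\dim U$.  An induction gives the bound
$3^s$.  In the extremal case the kernels satisfy a second commutation
relation, which is compatible with the first only if $3=0$.
\item The bound $3^s$ implies that when $\dim V>\dim U$, the missing
relations on $U$ hold up to an error of exponentially small relative rank.
This lets us replace $3$ by $k$.
\end{enumerate}

\begin{remark}
\label{rem:open}
We do not decide whether the possible types of \emph{ordinary} formulas
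over an algebraically closed field depend on the characteristic.  We have
two results in that direction.  For each odd $p$ there is an ordinary
formula over $\F_p$ that is not the reduction of any formula over $\Z/p^2$
(Theorem~\ref{thm:lift}).  Also, there is an ordinary formula of type
$[25,25,53]$ in characteristic $3$ (Theorem~\ref{thm:albert}).  We know of
no formula of this type in any other characteristic, but we have not
proved that none exists.
\end{remark}

\subsection{Organization}
Section~\ref{sec:pairs} introduces Weyl pairs and constructs the formulas.
Section~\ref{sec:main} deduces the theorems above from two facts about
Weyl pairs, Propositions~\ref{prop:three} and~\ref{prop:k}.  These are
proved in Sections~\ref{sec:reduction} and~\ref{sec:approx} respectively.
Section~\ref{sec:ordinary} concerns ordinary formulas.


\section{Sums-of-squares and Weyl pairs}
\label{sec:pairs}

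In this section we translate the existence of a formula into linear
algebra.  All vector spaces are finite-dimensional.  A symplectic space is
a vector space with a nondegenerate alternating form $\sy{-,-}$.

Recall that if $F$ is algebraically closed or has positive characteristic,
then there is an isomorphism $\HH\cong M_2(F)$ that takes $|y|^2$ to
$\det y$.

\begin{lemma}
\label{lem:symp}
Suppose that $\HH\cong M_2(F)$.  Let $V=F^r$, with the quadratic form
$q(x)=\sum x_i^2$, and let $W$ and $U$ be symplectic spaces of dimensions
$2s$ and $2n$.  Quaternionic formulas of type $[r,s,n]$ correspond to
bilinear maps $f\colon V\times W\ra U$ such that
\begin{equation}
\label{eq:comp}
\sy{f(x,w),f(x,w')}=q(x)\sy{w,w'}.
\end{equation}
\end{lemma}

\begin{proof}
Stack the matrices $y_1,\ldots,y_s$ to form a $2s\times 2$ matrix $y$, with
columns $w$ and $w'$.  Then $\sum\det y_j=\sy{w,w'}$ for the standard
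symplectic form on $F^{2s}$.  Treat $z$ in the same way.  The allowed
expressions for $z$ are precisely the products $C(x)y$, where $C(x)$ is a
$2n\times 2s$ matrix of linear forms in $x$.  Put $f(x,w)=C(x)w$.
\end{proof}

\begin{defn}
Let $W$ be a symplectic space of dimension $2s$.  A \dfn{Weyl pair} on $W$
consists of vector spaces $V$ and $U$, together with linear maps
$A_w\colon V\ra U$ and $B_w\colon U\ra V$ depending linearly on $w\in W$,
such that
\begin{equation}
\label{eq:weyl}
B_wA_{w'}-B_{w'}A_w=\sy{w,w'}\,\id_V.
\end{equation}
Its \dfn{genus} is $s$, its \dfn{size} is $\dim V+\dim U$, and its
\dfn{gain} is $\dim V-\dim U$.
\end{defn}

No condition is imposed on the composites $A_wB_{w'}$.

\begin{lemma}
\label{lem:to-pair}
If $\HH\cong M_2(F)$, then a quaternionic formula of type $[r,s,n]$ gives
a Weyl pair of genus $s$, size $r+2n$ and gain $r-2n$.
\end{lemma}

\begin{proof}
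Let $f$ be as in Lemma~\ref{lem:symp}.  Put $A_wx=f(x,w)$, and define $B_w$
by $x\cdot B_wu=\frac12\sy{A_wx,u}$.  Polarizing (\ref{eq:comp}) in $x$
gives
\[
\sy{A_wx,A_{w'}x'}-\sy{A_{w'}x,A_wx'}=2(x\cdot x')\sy{w,w'},
\]
and this is (\ref{eq:weyl}).
\end{proof}

\begin{lemma}
\label{lem:from-pair}
Let $(V_0,U_0)$ be a Weyl pair of genus $s$, with $\dim V_0=a$ and
$\dim U_0=b$.  Suppose that $F$ is finite or algebraically closed, and that
$(-1)^a$ is a square in $F$.  Then there is a quaternionic formula of type
$[2a,s,b]$ over $F$.
\end{lemma}

\begin{proof}
Give $V=V_0\oplus V_0^*$ the quadratic form $q(v,\xi)=\xi(v)$.  Its
determinant is a square, so $q$ is isometric to a sum of $2a$ squares.
Give $U=U_0\oplus U_0^*$ the symplectic form
$\sy{(u,\eta),(u',\eta')}=\eta(u')-\eta'(u)$.  For $x=(v,\xi)$ define
\[
f(x,w)=(A_wv,\ \xi\circ B_w).
\]
Then $\sy{f(x,w),f(x,w')}=\xi(B_wA_{w'}v-B_{w'}A_wv)=q(x)\sy{w,w'}$, and
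Lemma~\ref{lem:symp} applies.
\end{proof}

\begin{ex}
\label{ex:trunc}
Let $S=\F_p[t_1,\ldots,t_s]/(t_1^p,\ldots,t_s^p)$.  The partial derivatives
$\partial_i$ are well-defined on $S$, and they make it into a familiar
module over the Weyl algebra (see \cite{Re}).  Let $W$ be the span of the
operators $t_i$ and $\partial_i$.  The commutator of two elements of $W$ is
a scalar, and this defines a symplectic form on $W$.

Let $V$ and $U$ be the spans of the monomials of even and odd degree.  Each
element of $W$ interchanges these spaces, so we have a Weyl pair.  Its size
is $p^s$, and its gain is $\bigl(\sum_{i=0}^{p-1}(-1)^i\bigr)^s=1$.
\end{ex}

\subsection{Operations on Weyl pairs}
\label{sub:ops}
Two constructions will be used repeatedly.

The \dfn{dual} of a Weyl pair $(V,U)$ is $(V^*,U^*)$, with the transpose of
$B_w$ in the role of $A_w$, and minus the transpose of $A_w$ in the role of
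$B_w$.  It is a Weyl pair with the same genus, size and gain.  Dualizing
interchanges the ranks of $A_w$ and $B_w$.

Next, let $W'\subseteq W$ be a nondegenerate subspace.  Suppose that
$V'\subseteq V$ and $U'\subseteq U$ satisfy $A_wV'\subseteq U'$ for all $w$
in $W'$.  Choose a projection $\pi\colon V\ra V'$.  The restrictions of
$A_w$ and $\pi B_w$ make $(V',U')$ into a Weyl pair on $W'$, which we call
a \dfn{subpair}.  Note that $B_w$ need not map $U'$ into $V'$.


\section{The main results}
\label{sec:main}

The next two propositions contain the real work of the paper.  We state
them here and postpone their proofs.

\begin{prop}
\label{prop:three}
A Weyl pair of genus $s$, size $m$ and gain $d$ satisfies $m\geq 3^sd$.
If $m=3^sd$ with $d>0$ and $s\geq 3$, then $\chara(F)=3$.
\end{prop}

\begin{prop}
\label{prop:k}
For each integer $k\geq 2$ there is a constant $C_k>0$ with the following
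property.  If $(k-1)!\neq 0$ in $F$, then every Weyl pair over $F$ of genus
$s$, size $m$ and gain $d>0$ satisfies $m\geq k^sd/C_k$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Extend scalars to an algebraic closure of $F$, and apply the two
propositions to the Weyl pair of Lemma~\ref{lem:to-pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
The Weyl pair of Example~\ref{ex:trunc} has dimensions $a=(p^s+1)/2$ and
$b=(p^s-1)/2$.  If $p\equiv 1\pmod 4$ then $-1$ is a square in $\F_p$.  If
$p\equiv 3\pmod 4$ then $a$ is even, because $s$ is odd.  In either case
Lemma~\ref{lem:from-pair} gives the required formula over $\F_p$, and hence
over every field of characteristic $p$.

For this type we have $r+2n=2p^s$ and $r-2n=2$.  If $\chara(F)$ is zero or
greater than $p$, then Theorem~\ref{thm:ineq}(b) applies with $k=p+1$.  So
a formula over $F$ can exist only if $C_{p+1}\,p^s\geq(p+1)^s$, and this
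fails for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Existence in characteristic $3$ is the case $p=s=3$ of the construction
just given.  Conversely, the type $[28,3,13]$ has $r+2n=54$ and $r-2n=2$.
So equality holds in Theorem~\ref{thm:ineq}(a), and $\chara(F)=3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
If the characteristics differ, then one of them is an odd prime $p$ and the
other is either zero or greater than $p$.  Theorem~\ref{thm:p} supplies a
type that distinguishes the two fields.
\end{proof}

\begin{ex}
Let $F$ be algebraically closed.  We claim that the least $n$ for which
there is a quaternionic formula of type $[28,3,n]$ is $13$ in
characteristic $3$, and is $14$ otherwise.  By Theorems~\ref{thm:three}
and~\ref{thm:ineq}(a), it only remains to construct a formula of type
$[28,3,14]$.

Let $\dim W=6$, and let $\iota_w$ denote contraction with $\sy{w,-}$ on the
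exterior algebra of $W$.  We have
$\iota_w(w'\wedge v)+w'\wedge\iota_wv=\sy{w,w'}v$.  So the maps
\[
A_wv=(w\wedge v,\ \iota_wv),\qquad
B_w(u',u)=\tfrac12(\iota_wu'-w\wedge u)
\]
make $(\Lambda^3W,\ \Lambda^4W\oplus\Lambda^2W)$ into a Weyl pair.  Let
$\omega\in\Lambda^2W$ be the element with $\iota_w\omega=w$ for all $w$.
The kernel of $\omega\colon\Lambda^3W\ra\Lambda^5W$ contains a subspace $V'$
of dimension $14$.  For $v$ in $V'$, applying $\iota_w$ to the equations
$\omega\wedge v=0$ and $\omega^2\wedge v=0$ shows that $A_wv$ lies in
\[
U'=\{(-\omega\wedge u,\ u) : u\in\Lambda^2W,\ \omega^2\wedge u=0\}.
\]
This space also has dimension $14$.  Now apply Lemma~\ref{lem:from-pair} to
the subpair $(V',U')$.
\end{ex}


\section{Reduction of Weyl pairs}
\label{sec:reduction}

This section proves Proposition~\ref{prop:three}.  We may assume that $F$
is algebraically closed.  We begin with a standard observation about spaces
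of matrices, which goes back to Flanders \cite{Fl}.

\begin{lemma}
\label{lem:flanders}
Let $A$ have maximal rank in a linear subspace of $\Hom(V,U)$.  Then every
element $A'$ of that subspace maps $\ker A$ into $\im A$.
\end{lemma}

\begin{proof}
Choose vectors $v_i$ such that the $Av_i$ form a basis of $\im A$.  Suppose
that $Av=0$ and $A'v\notin\im A$.  The vectors $(A+\lambda A')v_i$ together
with $A'v$ are independent for $\lambda=0$, and hence also for some
$\lambda\neq 0$.  For such a $\lambda$ they all lie in the image of
$A+\lambda A'$, which contradicts the maximality of the rank.
\end{proof}

\subsection{Passing to kernels}
\label{sub:kernels}
Let $(V,U)$ be a Weyl pair of genus $s\geq 1$ and gain $d$.  Call a nonzero
vector $e$ of $W$ \dfn{generic} if both $A_e$ and $B_e$ have maximal rank.
Generic vectors form a dense open subset of $W$.  After replacing the pair
by its dual if necessary, we assume that $\rk B_e\geq\rk A_e$ for generic
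$e$.

Fix a generic $e$, choose $e^*$ with $\sy{e,e^*}=1$, and let $W'$ be the
orthogonal complement of $e$ and $e^*$.  Write
\[
A=A_e,\qquad B=B_e,\qquad K=\ker A,\qquad J=\ker B.
\]
Relation (\ref{eq:weyl}) gives
\begin{equation}
\label{eq:basic}
B_yA=BA_y \quad\text{for $y\in W'$},\qquad\qquad
BA_{e^*}v=v\quad\text{for $v\in K$}.
\end{equation}
In particular $K\subseteq\im B$, and the space $J'=\sum_{y\in W'}A_yK$ is
contained in $J$.  So $(K,J)$ and $(K,J')$ are subpairs of genus $s-1$.
Their gains satisfy
\begin{equation}
\label{eq:gain}
\dim K-\dim J'\ \geq\ \dim K-\dim J\ =\ d+\rk B-\rk A\ \geq\ d.
\end{equation}

\begin{lemma}
\label{lem:image}
We have $J'\subseteq\im A$ and $A^{-1}(J')\subseteq\im B$.  Consequently
\[
\rk B\geq\dim K+\dim J'.
\]
\end{lemma}

\begin{proof}
Let $v_0\in K$ and $y\in W'$.  By Lemma~\ref{lem:flanders} we can write
$A_yv_0=Av$ and $A_{e^*}v_0=Az$.  This gives the first inclusion.  Since $y$
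is orthogonal to both $e$ and $e^*$, we have
\[
B_{e^*}Av=B_{e^*}A_yv_0=B_yA_{e^*}v_0=B_yAz=BA_yz.
\]
Therefore
\[
v=BA_{e^*}v-B_{e^*}Av=B(A_{e^*}v-A_yz).
\]
The space $A^{-1}(J')$ is spanned by $K$ and by such vectors $v$, so it lies
in $\im B$.  Its dimension is $\dim K+\dim J'$.
\end{proof}

\begin{lemma}
\label{lem:bound}
Every Weyl pair of genus $s$, size $m$ and gain $d$ satisfies $m\geq 3^sd$.
\end{lemma}

\begin{proof}
The claim is equivalent to $2\dim U\geq(3^s-1)d$, which is clear for $s=0$.
For $s\geq 1$, use the notation of Section~\ref{sub:kernels}.  Put
$b=\dim J'$ and $d'=\dim K-b$.  By induction applied to $(K,J')$, we have
$2b\geq(3^{s-1}-1)d'$.  Lemma~\ref{lem:image} and (\ref{eq:gain}) now give
\begin{equation}
\label{eq:chain}
2\dim U=2\dim J+2\rk B\ \geq\ 6b+2d'\ \geq\ (3^s-1)d'\ \geq\ (3^s-1)d,
\end{equation}
as required.
\end{proof}

\subsection{The extremal case}
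For the rest of the section we assume that $m=3^sd$, where $d>0$ and
$s\geq 3$.  We keep the notation of Section~\ref{sub:kernels}.

\begin{lemma}
\label{lem:cube}
We have $J=J'\neq 0$, $\im B=A^{-1}(J)$ and $\im A=B^{-1}(K)$.  Moreover,
$A_wB_wA_w=0$ and $B_wA_wB_w=0$ for all $w$ in $W$.
\end{lemma}

\begin{proof}
Every inequality in (\ref{eq:chain}) must be an equality.  The first gives
$J=J'$ and $\rk B=\dim K+\dim J$, so $\im B=A^{-1}(J)$ by
Lemma~\ref{lem:image}.  The last gives $d'=d$, so $\rk A=\rk B$ by
(\ref{eq:gain}).  The middle one gives $2\dim J=(3^{s-1}-1)d$, which is
positive.

By (\ref{eq:basic}), the space $B^{-1}(K)$ equals $J\oplus A_{e^*}K$ and has
dimension $\dim J+\dim K=\rk A$.  It lies in $\im A$ by
Lemma~\ref{lem:flanders}, so it equals $\im A$.

It follows that $ABA=0$ and $BAB=0$.  The whole argument applies to any
generic $e$, and generic vectors are dense.  This proves the last claim.
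\end{proof}

The key point is that the kernels now satisfy commutation relations in both
orders, but with different constants.

\begin{lemma}
\label{lem:twosided}
For $y$ in $W'$, the maps $A_y$ and $B_y$ restrict to maps
$a_y\colon K\ra J$ and $b_y\colon J\ra K$.  These satisfy
\[
b_ya_{y'}-b_{y'}a_y=\sy{y,y'}\,\id_K
\qquad\text{and}\qquad
a_yb_{y'}-a_{y'}b_y=-2\sy{y,y'}\,\id_J.
\]
\end{lemma}

\begin{proof}
Substitute $w=e+\lambda y$ into the cubic identities of
Lemma~\ref{lem:cube}, and take the coefficient of $\lambda$.  Using
$B_yA=BA_y$, we get
\begin{equation}
\label{eq:polar}
A_yBA=-2\,AB_yA \qquad\text{and}\qquad BAB_y=-2\,B_yAB.
\end{equation}
Lemma~\ref{lem:cube} shows that $\im AB=J$ and $\im BA=K$.  So the second
equation implies that $B_yJ\subseteq K$.  We already know that
$A_yK\subseteq J$, and the relation on $K$ is a restriction of
(\ref{eq:weyl}).

Now take $u$ in $J$ and write $u=Av$.  Since $BA_{y'}v=B_{y'}u$ lies in $K$,
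Lemma~\ref{lem:cube} lets us write $A_{y'}v=Az$.  Then $BAz=B_{y'}u$, and
the first equation of (\ref{eq:polar}) gives
\[
A_yB_{y'}u=A_yBAz=-2\,AB_yAz=-2\,AB_yA_{y'}v.
\]
Interchange $y$ and $y'$ and subtract.  By (\ref{eq:weyl}), the right side
becomes $-2\sy{y,y'}Av$, which is $-2\sy{y,y'}u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
The inequality is Lemma~\ref{lem:bound}, so consider the extremal case.
Since $J'\neq 0$, there is a $y$ in $W'$ with $a_y\neq 0$.  Since
$\dim W'\geq 4$, there are $g$ and $h$ in $W'$ that are orthogonal to $y$
and satisfy $\sy{g,h}=1$.  By Lemma~\ref{lem:twosided},
\[
a_yb_ga_h=a_gb_ya_h=a_gb_ha_y,
\]
and the same holds with $g$ and $h$ interchanged.  Hence
\[
a_y=a_y(b_ga_h-b_ha_g)=(a_gb_h-a_hb_g)a_y=-2a_y.
\]
So $3=0$ in $F$.
\end{proof}


\section{Approximate commutation relations}
\label{sec:approx}

This section proves Proposition~\ref{prop:k}.  Again we assume that $F$ is
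algebraically closed.

We need one outside result, the description of the noncommutative rank of a
space of matrices; see \cite{FR} and \cite{IQS}.  It is usually stated for
square matrices, and the version below follows by adjoining rows of zeros.

\begin{thm}[\cite{FR,IQS}]
\label{thm:ncrank}
Let $\mathcal A$ be a linear subspace of $\Hom(V,U)$, where
$\dim V\geq\dim U$.  Let $\delta$ be the maximum of
$\dim V'-\dim\mathcal AV'$ over all subspaces $V'$ of $V$.  Then for some
$\ell\geq 1$ there is an element of $\mathcal A\tens M_\ell(F)$ whose kernel
on $V\tens F^\ell$ has dimension $\ell\delta$.
\end{thm}

We use this to show that a Weyl pair of positive gain is close to being a
module over the Weyl algebra.

\begin{lemma}
\label{lem:approx}
There is an absolute constant $C$ with the following property.  For any
Weyl pair of genus $s$, size $m$ and positive gain, and any $e$ and $e^*$
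with $\sy{e,e^*}=1$,
\[
\rk\bigl(A_eB_{e^*}-A_{e^*}B_e-\id_U\bigr)\leq C\,3^{-s}m.
\]
\end{lemma}

\begin{proof}
If $s\leq 2$ then any $C\geq 9$ will do, so assume that $s\geq 3$.  Choose
$g$ and $g^*$ orthogonal to $e$ and $e^*$, with $\sy{g,g^*}=1$.  Let $W_1$
be the span of these four vectors, and let $W_0$ be its orthogonal
complement.

Apply Theorem~\ref{thm:ncrank} to $\mathcal A=\{A_w : w\in W_0\}$.  Each
$(V',\mathcal AV')$ is a subpair of genus $s-2$ and size at most $m$, so
Lemma~\ref{lem:bound} gives
\begin{equation}
\label{eq:delta}
\delta\leq 3^{2-s}m.
\end{equation}
We obtain $w_i$ in $W_0$ and $Z_i$ in $M_\ell(F)$ such that the kernel of
$D=\sum A_{w_i}\tens Z_i$ has dimension $\ell\delta$.  The cokernel of $D$
is smaller still, because the gain is positive.  So there is a map
$E\colon U\tens F^\ell\ra V\tens F^\ell$ such that $1-ED$ and $1-DE$ both
have rank at most $\ell\delta$.

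For the rest of the proof we abbreviate $A_y\tens 1$ and $B_y\tens 1$ to
$A_y$ and $B_y$.  We write $P\approx Q$ if the rank of $P-Q$ is at most an
absolute constant times $\ell\delta$.  This relation is compatible with sums
and with composition on either side, and we use these facts only a fixed
number of times.

Put $D'=\sum B_{w_i}\tens Z_i$ and $N=D'D$.  For $y$ in $W_1$, put
$Y_y=EA_y$.  Since $y$ is orthogonal to $W_0$, we have $B_yD=D'A_y$.
Therefore
\begin{equation}
\label{eq:AB}
A_y\approx DY_y
\qquad\text{and}\qquad
B_y\approx B_yDE=D'A_yE\approx NY_yE.
\end{equation}
Substituting the second of these into (\ref{eq:weyl}) gives
\begin{equation}
\label{eq:N}
N[Y_y,Y_{y'}]\approx\sy{y,y'}\qquad\text{for $y,y'\in W_1$}.
\end{equation}
Let $L=[Y_g,Y_{g^*}]$.  Then $NL\approx 1$.  Since $1-NL$ and $1-LN$ have
the same rank, we also have $LN\approx 1$.

Now let $y$ be $e$ or $e^*$.  Multiplying (\ref{eq:N}) by $L$ shows that
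$[Y_y,Y_g]\approx 0$ and $[Y_y,Y_{g^*}]\approx 0$.  So
$Y_yL\approx LY_y$, and hence
\[
NY_y\approx NY_yLN\approx NLY_yN\approx Y_yN.
\]
Combining this with (\ref{eq:AB}) and (\ref{eq:N}), we find that
\[
A_eB_{e^*}-A_{e^*}B_e
\approx D(Y_eNY_{e^*}-Y_{e^*}NY_e)E
\approx DN[Y_e,Y_{e^*}]E
\approx DE\approx 1.
\]
Tensoring with $F^\ell$ multiplies ranks by $\ell$.  So the rank in the
statement of the lemma is at most an absolute constant times $\delta$, and
(\ref{eq:delta}) finishes the proof.
\end{proof}

The next lemma is the usual argument with raising and lowering operators,
with an allowance for errors.  Commutation relations with an error of rank
one are familiar from the theory of Calogero--Moser spaces \cite{W}.

\begin{lemma}
\label{lem:ladder}
Let $P$ and $Q$ be endomorphisms of a vector space $M$, and let $\rho$ be
the rank of $R=[P,Q]-1$.  If $k\geq 2$ and $(k-1)!\neq 0$ in $F$, then
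\[
k\dim\ker P\leq\dim M+k^2\rho.
\]
\end{lemma}

\begin{proof}
Let $M_0$ consist of those $v$ in $\ker P$ such that $RQ^iv=0$ for
$0\leq i\leq k-2$.  Its codimension in $\ker P$ is at most $k\rho$.  For $v$
in $M_0$ and $1\leq i\leq k-1$, induction on $i$ gives $PQ^iv=iQ^{i-1}v$.

Suppose that $v_0+Qv_1+\cdots+Q^jv_j=0$, where $j\leq k-1$ and each $v_i$
lies in $M_0$.  Applying $P^j$ gives $j!\,v_j=0$, so $v_j=0$.  It follows
that $(v_0,\ldots,v_{k-1})\mapsto\sum Q^iv_i$ is an injection from $M_0^k$
into $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:k}]
Let $C$ be as in Lemma~\ref{lem:approx}.  We show by induction on $s$ that
\[
k^sd\leq m\prod_{j=1}^{s}\bigl(1+Ck^23^{-j}\bigr).
\]
The infinite product converges, and we can take $C_k$ to be its value.

For $s=0$ the claim is that $d\leq m$.  For $s\geq 1$, use the notation of
Section~\ref{sub:kernels}.  The subpair $(K,J)$ has genus $s-1$, and its
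gain is at least $d$ by (\ref{eq:gain}).  Let $m'$ be its size.

Define endomorphisms of $M=V\oplus U$ by
\[
P(v,u)=(B_eu,\ A_ev),\qquad Q(v,u)=(B_{e^*}u,\ A_{e^*}v).
\]
The kernel of $P$ is $K\oplus J$, which has dimension $m'$.  The operator
$[P,Q]-1$ vanishes on $V$ by (\ref{eq:weyl}), so its rank is at most
$C3^{-s}m$ by Lemma~\ref{lem:approx}.  Lemma~\ref{lem:ladder} now gives
\[
km'\leq m\bigl(1+Ck^23^{-s}\bigr).
\]
The induction hypothesis for $(K,J)$ completes the proof.
\end{proof}


\section{Ordinary formulas}
\label{sec:ordinary}

In this last section we prove the two results mentioned in
Remark~\ref{rem:open}.  The definition of an ordinary formula makes sense
over any commutative ring.

\begin{thm}
\label{thm:lift}
For each odd prime $p$ there is an ordinary formula of type
$[4p^3,12,8p^3]$ over $\F_p$ that is not the reduction of any ordinary
formula over $\Z/p^2$.
\end{thm}

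\begin{proof}
Let $S=\F_p[t_1,t_2,t_3]/(t_1^p-1,\,t_2^p,\,t_3^p)$, and let $W$ be the span
of the operators $t_i$ and $\partial_i$.  Take $V_0=U_0=S\oplus S$, with
both $A_w$ and $B_w$ given by the action of $w$.  By
Lemma~\ref{lem:from-pair} we get a quaternionic formula $f$ of type
$[4p^3,3,2p^3]$, which we regard as an ordinary formula.  Suppose that it
has a lift $\tilde f$ to $\Z/p^2$.

We first arrange for the lift to be quaternionic.  If $h$ is a bilinear map,
then $\tilde f+ph$ is a formula exactly when $f\cdot h=0$ modulo $p$.  This
condition is linear in $h$, so an average of lifts is again a lift.  For
each $\gamma$ in the group $\{\pm1,\pm i,\pm j,\pm k\}$, the map
$(x,y)\mapsto\tilde f(x,y\gamma)\gamma^{-1}$ is a lift of $f$.  The average
of these eight maps commutes with right multiplication by $\HH$, so it is a
quaternionic formula.

The isomorphism $\HH\cong M_2$ lifts to $\Z/p^2$.  So the proofs of
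Lemmas~\ref{lem:symp} and~\ref{lem:to-pair} give square matrices $A_w$ and
$B_w$ over $\Z/p^2$ that satisfy (\ref{eq:weyl}).  Here $w$ ranges over a
free symplectic module, and we write $\partial_i$, $t_i$ for a symplectic
basis lifting the given one.  Modulo $p$, in suitable bases, $A_w$ is the
direct sum of the action of $w$ on $V_0$ and its transpose.  In particular
$D=A_{t_1}$ is invertible.

Put $N=B_{t_1}D$, and put $Y_y=D^{-1}A_y$ for $y$ in the span of
$\partial_2$, $t_2$, $\partial_3$ and $t_3$.  Then $B_y=NY_yD^{-1}$, so
$N[Y_y,Y_{y'}]=\sy{y,y'}$.  Thus $N$ is the inverse of
$[Y_{\partial_3},Y_{t_3}]$, and it commutes with $Y_{\partial_2}$ and
$Y_{t_2}$.  The matrices $P=NY_{\partial_2}$ and $Q=Y_{t_2}$ therefore
satisfy $[P,Q]=1$.  Both $P^p$ and $Q^p$ vanish modulo $p$, because the
operators $\partial_2$ and $t_2$ on $S$ commute with $t_1$ and have zero
$p$th powers.

Write $Q^p=pG$.  From $[P,Q^p]=pQ^{p-1}$ we get $[P,G]=Q^{p-1}$ modulo $p$.
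Now take the commutator with $P$ another $p-1$ times.  Modulo $p$, the left
side becomes $[P^p,G]=0$, while the right side becomes $(p-1)!$.  This is a
contradiction.
\end{proof}

Our final formula has a different source.  The special behavior of cubic
Jordan algebras in characteristic $3$ on which it depends was used by
Elduque \cite{E} to construct triple systems and Lie superalgebras.

\begin{thm}
\label{thm:albert}
An ordinary formula of type $[25,25,53]$ exists over $\F_9$.
\end{thm}

\begin{proof}
Let $\mathcal J$ be the Albert algebra of hermitian $3\times 3$ octonion
matrices with coordinates in $\Z[\frac12]$.  Write $x\circ y$ for the Jordan
product, $L_x$ for multiplication by $x$, and $(x,y)$ for $\tr(x\circ y)$.
We use the following classical facts \cite{SV}.  The form $(x,y)$ is
unimodular, and each $L_x$ is self-adjoint.  An element of trace zero
satisfies $x^3=\frac12(x,x)x+\det(x)\cdot 1$.  The operators $[L_x,L_y]$ are
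derivations, and the derivations of $\mathcal J\tens\Q$ form a Lie algebra
of dimension $52$.

Pairing the cubic equation with $x$ gives $2(x^2,x^2)=(x,x)^2$.  Polarizing,
we find that for $x$ and $y$ of trace zero,
\[
(x,x)(y,y)+2(x,y)^2=2\beta(x,y)+6(x\circ y,x\circ y),
\]
where $\beta(x,y)=(x^2,y^2)-(x\circ y,x\circ y)$.  Modulo $3$ this becomes
\begin{equation}
\label{eq:albert}
(x,x)(y,y)=(x,y)^2-\beta(x,y).
\end{equation}
Consider the symmetric bilinear form on $\mathcal J\tens\mathcal J$ given by
\[
b(x\tens y,\ x'\tens y')=(y\circ y',x\circ x')-(x\circ y',y\circ x')
=([L_x,L_y]y',x').
\]
Its rank over $\Q$ is at most $52$, so the same is true modulo $3$.  Since
$\beta(x,y)=b(x\tens y,x\tens y)$, the right side of (\ref{eq:albert}) is an
$\F_3$-linear combination of $53$ squares of bilinear forms.

In $\mathcal J\tens\F_3$ the elements of trace zero form the orthogonal
complement of $1$, and $(1,1)=0$.  This $26$-dimensional space therefore
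contains a nondegenerate subspace of dimension $25$.  Restrict $x$ and $y$
to that subspace and diagonalize the form.  Every element of $\F_3$ is a
square in $\F_9$, so (\ref{eq:albert}) becomes the required formula.
\end{proof}


\end{document}
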